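\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Hl}{H}
\DeclareMathOperator{\Fl}{F}

\begin{document}
\title[Ulrich bundles on polarized flag varieties]{Irreducible homogeneous Ulrich bundles on flag varieties with an arbitrary polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

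\begin{abstract}
We prove that a flag variety $\Fl(k_1,\dots,k_r;n)$ which carries an irreducible homogeneous Ulrich bundle for some polarization has $r=n^{o(1)}$ steps. For large $n$, we classify the Ulrich line bundles on all these varieties for all polarizations. In particular, the complete flag variety has none.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A vector bundle on a polarized variety of dimension $D$ is Ulrich if its first $D$ negative twists have no cohomology. Such bundles give determinantal formulas for powers of the Chow form, and those of rank one give formulas for the Chow form itself \cite{ESW}. Their existence depends on the polarization, and Anghel has recently found polarized surfaces with none \cite{An}.

On a homogeneous variety the first candidates are the irreducible homogeneous bundles. The Ulrich ones were classified on Grassmannians by Costa and Mir\'o-Roig \cite{CM1}, and on the other homogeneous varieties of Picard number one, in the minimal embedding, by Fonarev \cite{Fo} and by Lee and Park \cite{LP}. See \cite{FN} for isotropic flag varieties. In \cite{CM2}, Problem 4.1, Costa and Mir\'o-Roig asked which flag varieties $\Fl(k_1,\dots,k_r;n)$ carry such a bundle, and whether the complete flag variety does. For the minimal polarization, Coskun, Costa, Huizenga, Mir\'o-Roig and Woolf proved that necessarily $r\le2$ \cite{CCHMW}. In their introduction they raise the case of other polarizations and leave it open.

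\begin{problem}\label{problem}
(a) How many steps can a flag variety have if it carries an irreducible homogeneous Ulrich bundle for some polarization? In particular, can it be the complete flag variety?

(b) Which polarized flag varieties carry an Ulrich line bundle?
\end{problem}

The proof in \cite{CCHMW} rests on congruences that are special to the minimal polarization, and its conclusion fails for others: $\Fl(1,2,3;4)$ has an Ulrich line bundle (Example \ref{example}). To our knowledge, no restriction on $r$ valid for all polarizations was known.

In this work we show that $r=n^{o(1)}$, uniformly in the polarization. For all sufficiently large $n$ this excludes the complete flag variety and leads to a full answer to Problem \ref{problem} (b). We do not compute how large $n$ has to be, and we do not decide whether $r$ is bounded by an absolute constant.

The Borel--Bott--Weil theorem turns an irreducible homogeneous Ulrich bundle into a set of $n$ points in the plane whose non-vertical connecting lines have slopes $1,2,\dots,D$. The abscissae record the polarization, so we have no control over them at the outset. Our main tool is the determinant method of Bombieri and Pila \cite{BP}, in the $p$-adic form of Heath-Brown \cite{HB}. We use it to show that a set with many abscissae and small integer slopes lies, apart from one vertical line, on the graph of a very special rational function. A structure theorem of a similar kind for integer distances is due to Greenfeld, Iliopoulou and Peluse \cite{GIP}. We then show that the chords of these graphs cannot have consecutive slopes.

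Section 2 contains the translation into plane geometry and the arithmetic facts we need. In Section 3 we prove the structure result (Proposition \ref{structure}) and the bound on $r$ (Theorem \ref{main}), and we deduce the classification of Ulrich line bundles (Corollary \ref{lines}).

\section{Preliminaries}

Varieties are defined over an algebraically closed field of characteristic zero.

\begin{definition}
Let $X$ be a smooth projective variety of dimension $D$ with a very ample line bundle $\cL$. A nonzero vector bundle $\cE$ is \emph{Ulrich} for $\cL$ if $\Hl^i(X,\cE\otimes\cL^{-t})=0$ for all $i$ and all $1\le t\le D$.
\end{definition}

Fix $0=k_0<k_1<\dots<k_r<k_{r+1}=n$. Let $X=\Fl(k_1,\dots,k_r;n)$ be the variety of flags of subspaces of dimensions $k_1,\dots,k_r$ in an $n$-dimensional space, and let $\cT_i$ be the tautological subbundle of rank $k_i$. The sets $\{k_{i-1}+1,\dots,k_i\}$ are called \emph{blocks}. The dimension $D$ of $X$ is the number of pairs of indices lying in different blocks.

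Put $\cL_i=\det\cT_i^\vee$. The ample line bundles are the $\cL=\cL_1^{a_1}\otimes\dots\otimes\cL_r^{a_r}$ with all $a_i>0$, and they are very ample. The weight of $\cL$ is $(x_1,\dots,x_n)$, where $x_j=\sum_{k_i\ge j}a_i$. Thus $x_j=x_k$ exactly when $j$ and $k$ lie in the same block. The irreducible homogeneous bundles are
\[
\cE_\lambda=\bigotimes_{i=1}^{r+1}\Sigma^{(\lambda_{k_{i-1}+1},\dots,\lambda_{k_i})}(\cT_i/\cT_{i-1})^\vee ,
\]
where $\Sigma$ denotes a Schur functor and $\lambda\in\ZZ^n$ is non-increasing on each block. Line bundles correspond to the $\lambda$ that are constant on each block. Put $\rho=(n-1,\dots,1,0)$. We need the following part of the Borel--Bott--Weil theorem (see \cite{We}, Chapter 4).

\begin{theorem}\label{bott}
All cohomology groups of $\cE_\lambda$ vanish if and only if $\lambda+\rho$ has two equal entries.
\end{theorem}

For points $P,P'\in\RR^2$ with different abscissae, $t(P,P')$ denotes the slope of the line $PP'$.

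\begin{definition}
Let $S\subset\RR^2$ be finite, and let $D$ be the number of pairs of points of $S$ with different abscissae. We call $S$ \emph{perfect} if the slopes of these pairs are $1,2,\dots,D$.
\end{definition}

The next statement is the counting argument of \cite{CM1} and \cite{CCHMW}, written for an arbitrary polarization.

\begin{proposition}\label{dictionary}
Write $\lambda+\rho=(y_1,\dots,y_n)$. Then $\cE_\lambda$ is Ulrich for $\cL$ if and only if the $n$ points $(x_j,y_j)$ form a perfect set. This set has $r+1$ different abscissae.
\end{proposition}

\begin{proof}
By Theorem \ref{bott}, $\cE_\lambda\otimes\cL^{-t}$ has no cohomology if and only if $y_j-tx_j=y_k-tx_k$ for some $j\ne k$. This never happens inside a block, where the $y_j$ decrease strictly. For each of the $D$ other pairs it happens for exactly one real $t$, the slope of the pair. Hence all of $t=1,\dots,D$ occur if and only if the set is perfect.
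\end{proof}

We now turn to arithmetic. We use freely the estimates of Chebyshev and Mertens, the prime number theorem for primes $p\equiv2\pmod3$, and the fact that a positive integer $m$ has $m^{o(1)}$ divisors. Since $m$ has at most $\log_2m$ prime factors, Mertens' estimate gives
\begin{equation}\label{few}
\sum_{p\mid m}\frac1p=O(\log\log\log M)\qquad(1\le m\le M,\ M\to\infty).
\end{equation}
We also recall Tur\'an's variance bound \cite{Tu}.

\begin{lemma}\label{turan}
Let $\cP$ be a finite set of primes and $\Lambda=\sum_{p\in\cP}1/p$. Choose a residue $a_p$ for each $p\in\cP$, and let $\omega(x)$ be the number of $p\in\cP$ with $x\equiv a_p\pmod p$. If $I$ is a set of $M\ge|\cP|^2$ consecutive integers, then
\[
\sum_{x\in I}(\omega(x)-\Lambda)^2\le M(\Lambda+2).
\]
In particular, as $\Lambda\to\infty$, all but $O(M/\Lambda)$ elements of $I$ satisfy $|\omega(x)-\Lambda|\le\Lambda/20$.
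\end{lemma}

\begin{proof}
We have $\sum\omega\ge M\Lambda-|\cP|$ and $\sum\omega^2\le M\Lambda+M\Lambda^2+|\cP|^2$. Expand the square and use $2\Lambda\le|\cP|$.
\end{proof}

From now on $\delta>0$ is fixed and $H$ is large in terms of $\delta$. The letter $C$ and all implied constants may depend on $\delta$, but not on $H$. The height of a reduced fraction $a/b$ is $\max(|a|,|b|)$. We call a rational number \emph{small} if its height is at most $H^C$. A polynomial is \emph{small} if it has degree at most $C$ and small rational coefficients, and a rational function is \emph{small} if it is a quotient of small polynomials. A bounded number of arithmetic operations preserves smallness, with a larger $C$. So does passing to a monic factor over $\QQ$ of a nonzero polynomial in one variable, by Gauss' lemma and the usual bound for the roots.

\begin{lemma}\label{pole}
Let $\varphi\in\QQ(x)$ be small and non-constant. If $\varphi$ takes integer values at $H^{\delta/4}$ or more small rational numbers, then it has exactly one pole in $\PP^1(\CC)$.
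\end{lemma}

\begin{proof}
Write $\varphi(a/b)=\Phi(a,b)/\Psi(a,b)$, where $\Phi,\Psi$ are coprime forms of the same degree $d$ with small integer coefficients. Their resultant $R$ is a small nonzero integer. Suppose that $\gcd(a,b)=1$ and $\varphi(a/b)\in\ZZ$. Then $\Psi(a,b)$ divides $\Phi(a,b)$, hence $Ra^{2d-1}$ and $Rb^{2d-1}$, hence $R$. Assuming that $\Psi$ has two distinct zeros in $\PP^1(\CC)$, we show that there are only $H^{o(1)}$ such pairs with $a/b$ small.

If $\Psi$ has two non-proportional linear factors in $\ZZ[a,b]$, their values divide $R$ and determine $(a,b)$, so the divisor bound applies. Otherwise $\Psi$ has an irreducible factor $\Psi_1\in\ZZ[a,b]$ of degree $d_1\ge2$. Let $A$ be the leading coefficient and $\alpha$ a root of $\Psi_1(x,1)$. The algebraic integer $\gamma=A(a-\alpha b)$ determines $(a,b)$, and its norm $A^{d_1-1}\Psi_1(a,b)$ divides $R'=A^{d_1-1}R$. So the ideal $(\gamma)$ divides $(R')$. The number of such ideals is at most the $d_1$-th power of the number of divisors of $R'$, which is $H^{o(1)}$.

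The conjugates $\gamma_i$ of $\gamma$ have modulus at most $H^C$, and their product is a nonzero integer. Hence the vector $(\log|\gamma_i|)_i$ lies in one of $O(\log^dH)$ unit cubes. If two such numbers generate the same ideal and fall in the same cube, their quotient is an algebraic integer of degree at most $d$ whose conjugates have modulus at most $3$. There are $O(1)$ such algebraic integers. So $\gamma$ takes $H^{o(1)}$ values.
\end{proof}

\section{Ulrich bundles on flag varieties with many steps}

In this section we prove our results on Problem \ref{problem}. We begin with three technical lemmas, for which a condition weaker than perfection is enough.

\begin{definition}
A finite set $S\subset\RR^2$ is \emph{$H$-integral} if every non-vertical line through two points of $S$ has integer slope in $[1,H]$ and contains no third point of $S$.
\end{definition}

\begin{lemma}\label{normal}
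Let $S$ be $H$-integral with at least two abscissae. After a translation and a homothety, which do not change slopes, every point of $S$ has the form $(a/m,b/m)$ with integers $1\le m\le H$, $|a|\le H$, $|b|\le H^2$.
\end{lemma}

\begin{proof}
Move two points to $P=(0,0)$ and $P'=(1,t)$. Let $(x,y)$ be another point, with slopes $t_1$ to $P$ and $t_2$ to $P'$ when these are defined. If $x=0$ then $y=t-t_2$, and if $x=1$ then $y=t_1$. Otherwise $t_1\ne t_2$, $x=(t-t_2)/(t_1-t_2)$ and $y=t_1x$.
\end{proof}

Until the end of the proof of Proposition \ref{structure}, $S$ is an $H$-integral set with at least $H^\delta$ abscissae, normalized as in Lemma \ref{normal}. We choose $S_0\subset S$ containing one point for each abscissa.

Let $p$ be a prime, and consider the points of $S_0$ with $p\nmid m$. Any two of them satisfy $y-y'=t(x-x')$ with $t\in\ZZ$, so $x\equiv x'$ implies $y\equiv y'$ modulo $p$. Therefore
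\begin{equation}\label{classes}
\text{the points of $S_0$ with $p\nmid m$ have at most $p$ reductions in $\mathbb F_p^2$.}
\end{equation}
Helfgott and Venkatesh \cite{HV} observed that sets with so few reductions concentrate on curves of low degree. We need the following version.

\begin{lemma}\label{curve}
There is a nonzero squarefree $F\in\ZZ[x,y]$ vanishing on $S_0$, of degree $O(\log H)$ and with coefficients of size $\exp O(\log^4H)$.
\end{lemma}

\begin{proof}
Let $d\ge2$ and $R=\binom{d+2}2$, and suppose that no curve of degree at most $d$ contains $S_0$. Evaluate the $R$ monomials of degree $d$ in $(a,b,m)$ at the points of $S_0$. For some $R$ points we get a nonzero determinant $\Delta$, and $|\Delta|\le R^RH^{2dR}$.

Let $\nu_p$ be the number of these points with $p\mid m$. Then $\sum_p\nu_p\log p\le R\log H$. By \eqref{classes} the matrix has rank at most $p+\nu_p$ modulo $p$, so $v_p(\Delta)\ge R-p-\nu_p$. Summing over $p\le R/2$ gives
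\[
\frac R2\sum_{p\le R/2}\log p-R\log H\le R\log R+2dR\log H .
\]
By Chebyshev's estimate $d^2\ll\log d+d\log H$, so $d=O(\log H)$.

Now let $d$ be the least degree of a curve containing $S_0$. By Cramer's rule we can choose an equation of degree $d$ whose coefficients are, up to sign, zero or minors of the evaluation matrix. They are at most $R^RH^{2dR}$. By minimality this equation has no repeated non-constant factor.
\end{proof}

In the next proof, the passage from a matrix of slopes of low rank to a rational function goes back to L\"owner \cite{Lo}.

\begin{lemma}\label{graph}
There is a small $f\in\QQ(x)$ whose graph contains at least $H^{\delta/3}$ points of $S_0$.
\end{lemma}

\begin{proof}
Put $N=|S_0|\ge H^\delta$ and $\kappa=\lceil8/\delta\rceil+1$. Fix distinct points
\[
P_i=(x_i,y_i)=(a_i/m_i,b_i/m_i)\in S_0,\qquad 1\le i\le\kappa .
\]
Let $F$ be as in Lemma \ref{curve}, of degree $d$. The reduced curve $F=0$ has at most $d^2$ singular points. Let $P=(a/m,b/m)\in S_0$ be a nonsingular point different from the $P_i$. Choose a nonzero integer $G_P$ among $m^dF_x(P)$ and $m^dF_y(P)$, and put
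\[
M_P=m\,G_P\prod_{i=1}^\kappa m_i(am_i-a_im).
\]
This is a nonzero integer with $O(\log^4H)$ prime factors. There are $\gg\sqrt N/\log N$ primes in $[\sqrt N,2\sqrt N]$. By averaging, one of them, $\ell$, satisfies $\ell\nmid M_P$ for at least $N/2$ points $P$. By \eqref{classes}, a set $J$ of at least $\sqrt N/4$ of these points have the same reduction modulo $\ell$.

One partial derivative of $F$ is nonzero at this reduction. By Hensel's lemma there are $\mathsf x,\mathsf y\in\ZZ_\ell[[s]]$ such that every $P\in J$ equals $(\mathsf x(s_P),\mathsf y(s_P))$ for some $s_P\in\ell\ZZ_\ell$. By the choice of $\ell$ we have $x_i,y_i\in\ZZ_\ell$, and $\mathsf x(0)-x_i$ is a unit. Hence
\[
t(P,P_i)=\theta_i(s_P),\qquad\text{where }\ \theta_i=\frac{\mathsf y-y_i}{\mathsf x-x_i}\in\ZZ_\ell[[s]].
\]

Take $\kappa$ points of $J$, with parameters $s_1,\dots,s_\kappa$. By the Cauchy--Binet formula, $\det(\theta_i(s_j))$ is a convergent $\ZZ_\ell$-linear combination of the determinants $\det(s_j^{e_i})$ with $0\le e_1<\dots<e_\kappa$. It is therefore divisible by
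\[
\ell^{\kappa(\kappa-1)/2}\ge H^{\delta\kappa(\kappa-1)/4}\ge H^{2\kappa}.
\]
It is also an integer of absolute value at most $\kappa!\,H^\kappa$, so it is zero.

Thus the matrix $(t(P,P_i))_{P\in J,\,i\le\kappa}$ has rank less than $\kappa$. By Cramer's rule there are small integers $w_i$, not all zero, with
\[
\sum_{i=1}^\kappa w_i\frac{y-y_i}{x-x_i}=0\qquad\text{for all }(x,y)\in J .
\]
Clearing denominators gives $y\,q(x)=h(x)$ with small polynomials $h$ and $q=\sum_iw_i\prod_{j\ne i}(x-x_j)$. If $w_i\ne0$ then $q(x_i)\neq0$, so $q$ is nonzero and has fewer than $\kappa$ roots. Take $f=h/q$.
\end{proof}

We can now describe the whole of $S$.

\begin{proposition}\label{structure}
Let $S$ be a normalized $H$-integral set with at least $H^\delta$ abscissae. If $H$ is large enough, one of the following holds.
\begin{itemize}
\item[(I)] $S$ lies on the graph of a small polynomial $f$ of degree at least $2$.
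\item[(II)] There are small $\xi,c\in\QQ$ and a small non-constant polynomial $g$ such that every point of $S$ lies on the line $x=\xi$ or on the curve
\[
y=cx+g\Big(\frac1{x-\xi}\Big).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Take $f$ from Lemma \ref{graph}. Let $Z\subset\PP^1(\CC)$ consist of the finite poles of $f$, together with $\infty$ if $f$ has a pole of order at least $2$ there. The graph of $f$ is not a line, since it contains three points of $S$. Hence $Z\ne\emptyset$.

For $(x_0,y_0)\in S$, consider the small function
\[
\varphi(x)=\frac{f(x)-y_0}{x-x_0}.
\]
Every element of $Z$ is a pole of $\varphi$. Moreover $\varphi$ takes integer values at $H^{\delta/3}-1$ or more abscissae of $S$, because these values are slopes. By Lemma \ref{pole} it has only one pole. So $Z=\{\xi\}$, and $\xi\in\QQ\cup\{\infty\}$ by Galois invariance. If $x_0\ne\xi$ and $f(x_0)\ne y_0$, then $x_0$ would be a second pole. Therefore every point of $S$ with $x_0\ne\xi$ lies on the graph of $f$.

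If $\xi=\infty$ we are in case (I). Otherwise the reduced monic denominator of $f$ is a power of $x-\xi$, so $\xi$ is small, and the partial fraction expansion of $f$ gives (II).
\end{proof}

The following example shows that the main theorem must exclude small $n$, and that the bound $r\le2$ of \cite{CCHMW} depends on the polarization.

\begin{example}\label{example}
On $\Fl(1,2,3;4)$ take $\cL=\cL_1^2\otimes\cL_2\otimes\cL_3$ and $\cE=\cL_1\otimes\cL_2^3\otimes\cL_3^5$. Here $\lambda=(9,8,5,0)$, and the four points are
\[
(4,12),\quad(2,10),\quad(1,6),\quad(0,0).
\]
The pairs $12,13,14,23,24,34$ have slopes $1,2,3,4,5,6$. So $\cE$ is an Ulrich line bundle for $\cL$.
\end{example}

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is $n_0(\varepsilon)$ such that a perfect set of $n\ge n_0(\varepsilon)$ points has at most $n^\varepsilon$ abscissae. Consequently, if $n\ge n_0(\varepsilon)$ and $r\ge n^\varepsilon$, then no irreducible homogeneous bundle on $\Fl(k_1,\dots,k_r;n)$ is Ulrich for any polarization.
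\end{theorem}

\begin{proof}
The second assertion follows from the first by Proposition \ref{dictionary}. Suppose that there is a sequence of perfect sets $S$, with $n=|S|\to\infty$, each having more than $n^\varepsilon$ abscissae. All limits are taken along this sequence.

Put $H=n^2$ and $\delta=\varepsilon/2$. The slopes of $S$ are distinct and at most $D\le H$, so $S$ is $H$-integral. We normalize $S$ and apply Proposition \ref{structure}. Parametrize the curve by $u=x$ in case (I) and by $u=1/(x-\xi)$ in case (II). Let $U$ be the set of parameters of the points of $S$ on the curve, and put $N=|U|$. Let $\beta=n-N$ be the number of points on the line $x=\xi$, with $\beta=0$ in case (I). Then
\[
D=\binom N2+N\beta,\qquad N>n^\varepsilon-1 .
\]
In particular, small numbers have height at most $N^C$. The slope between the points with parameters $u\neq v$ is the value of the polynomial
\begin{equation}\label{chord}
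t(u,v)=\frac{f(u)-f(v)}{u-v}\quad\text{in (I)},\qquad
t(u,v)=c-uv\,\frac{g(u)-g(v)}{u-v}\quad\text{in (II)}.
\end{equation}

For fixed $v\in U$, this is a small non-constant polynomial in $u$ with integer values on $U\setminus\{v\}$. By the rational root theorem, the elements of $U$ have a small common denominator. So there is a small positive integer $Q$ such that $\ZZ[1/Q]$ contains $U$ and the coefficients of $f$, respectively $c$ and the coefficients of $g$. We may multiply $Q$ by further small integers. Congruences modulo primes $p\nmid Q$ are taken in $\ZZ[1/Q]$.

\medskip
\noindent\emph{Step 1: $\beta=o(N)$.} We follow the idea of Erd\H os's bound for the multiplication table \cite{Er}. Suppose that $\beta\ge\eta N$ along a subsequence, for a fixed $\eta>0$. Then we are in case (II), and $D\le AN\beta$ with $A=1+1/(2\eta)$.

Write the points on the vertical line as $(\xi,y_*-\gamma z)$ with $z\in B$, where $\gamma>0$ is rational, $0\in B\subset\ZZ$ and $\gcd B=1$. The slope from such a point to the point with parameter $u$ is
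\[
c+u\big(g(u)+c\xi-y_*\big)+\gamma uz .
\]
Put $\sigma=\gamma u$. Subtracting the slope for $z=0$ shows that $\sigma z\in\ZZ$ for all $z\in B$. So the $N$ numbers $\sigma$ are distinct nonzero integers, and $|\sigma|\operatorname{diam}B\le D$. Since $\operatorname{diam}B\ge\beta/2$ and $\max|\sigma|\ge N/2$, we obtain
\begin{equation}\label{dense}
|\sigma|\le2AN,\qquad\operatorname{diam}B\le2A\beta .
\end{equation}
Moreover $\gamma=\sigma/u$ is small, so the slope can be written as
\begin{equation}\label{product}
c+\sigma\big(G(\sigma)+z\big)
\end{equation}
with a small polynomial $G$. Enlarge $Q$ so that $G$ has coefficients in $\ZZ[1/Q]$.

Let $\cP$ be the set of primes $p\le N^{1/4}$ not dividing $Q$, and let $\Lambda=\sum_{p\in\cP}1/p$. By \eqref{few}, $\Lambda\sim\log\log N$. By \eqref{dense} and Lemma \ref{turan}, all but $o(N)$ of the numbers $\sigma$ are divisible by at least $0.9\Lambda$ primes of $\cP$. Fix such a $\sigma$. By \eqref{few}, the primes of $\cP$ that do not divide $\sigma$ have reciprocal sum $(1-o(1))\Lambda$. Apply Lemma \ref{turan} to these primes, with $a_p=-G(\sigma)$, and use \eqref{dense} again. For all but $o(\beta)$ elements $z\in B$, uniformly in $\sigma$, at least $0.9\Lambda$ of them divide $G(\sigma)+z$.

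The slopes \eqref{product} are distinct. So at least $(1-o(1))N\beta\ge D/(2A)$ integers in $[1,D]$ are congruent to $c$ modulo at least $1.8\Lambda$ primes of $\cP$. By Lemma \ref{turan} with $a_p=c$, there are only $o(D)$ such integers. This contradiction proves Step 1. From now on we may assume that $N^2/3\le D\le N^2$.

\medskip
\noindent\emph{Step 2: $\deg f\le3$ in case} (I)\emph{, and $\deg g=1$ in case} (II). For nonzero $z\in\ZZ[1/Q]$, let $z^\flat$ be the largest divisor of its numerator that is prime to $Q$. This function is multiplicative. For every $\theta>0$, the number of positive integers up to $N^C$ composed of primes dividing $Q$ is at most
\[
N^{C\theta}\prod_{p\mid Q}(1-p^{-\theta})^{-1}\ll_\theta N^{C\theta}Q^\theta ,
\]
so it is $N^{o(1)}$. Consequently,
\begin{equation}\label{count}
\text{at most $YN^{o(1)}$ small nonzero $z\in\ZZ[1/Q]$ have $z^\flat\le Y$.}
\end{equation}

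By \eqref{count} we can fix distinct $u',v,v'\in U$ with $(v-v')^\flat\ge N^{0.9}$. There is a small polynomial $M$ with coefficients in $\ZZ[1/Q]$ such that
\[
t(u,v)-t(u',v)-t(u,v')+t(u',v')=(u-u')(v-v')M(u).
\]
By \eqref{count} again, $N-o(N)$ elements $u\in U\setminus\{u',v,v'\}$ satisfy $(u-u')^\flat\ge N^{0.9}$. For these $u$ the left side is an integer of absolute value at most $2N^2$. Hence $M(u)=0$ or $M(u)^\flat\le2N^{0.2}$. So $M$ takes at most $N^{0.2+o(1)}$ values at $N-o(N)$ points. Since its degree is bounded, $M$ is constant.

On the other hand, \eqref{chord} gives the degree of $M$. In case (I), $M(u)$ is the divided difference $f[u,u',v,v']$, which has degree $\deg f-3$ if $\deg f\ge3$. In case (II), let $g_eu^e$ be the leading term of $g$. The term of $t(u,v)$ of highest degree in $u$ is $-g_eu^ev$, so the leading term of $M$ is $-g_eu^{e-1}$. This proves Step 2.

\medskip
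\noindent\emph{Step 3: case} (II) \emph{does not occur.} Now $t(u,v)=c-g_1uv$. We count large prime factors, as in Zhelezov's work on progressions in product sets \cite{Zh}. Enlarge $Q$ so that $g_1$ is a unit of $\ZZ[1/Q]$, and let $\cP'$ be the set of primes $p\nmid Q$ with $2N<p\le N^{3/2}$.

No $p\in\cP'$ divides an element $u\in U$. Otherwise the $N-1$ distinct slopes $t(u,v)$ would be congruent modulo $p$, which would give $(N-2)p\le D\le N^2$. So no slope between two points of the curve is congruent to $c$ modulo a prime of $\cP'$.

Only $O(1)$ primes larger than $2N$ divide $Q$, so $\sum_{p\in\cP'}1/p\to\log(3/2)>1/3$. Consider the pairs $(t,p)$ where $t\neq c$ is an integer in $[1,D]$, $p\in\cP'$ and $t\equiv c\pmod p$. For large $N$ their number is at least
\[
\sum_{p\in\cP'}\Big(\frac Dp-2\Big)\ge\frac D3 .
\]
Each $t$ occurs in $O(1)$ pairs, because $t-c$ is nonzero and of height at most $N^C$. Thus $\gg D$ slopes involve a point of the vertical line. But there are only $N\beta=o(D)$ such slopes, by Step 1.

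\medskip
\noindent\emph{Step 4: case} (I) \emph{does not occur.} Here $N=n$. Suppose first that $\deg f=3$, with leading coefficient $f_3$. After shifting the parameter by a small rational number,
\[
t(u,v)=c+f_3(u^2+uv+v^2)
\]
for a small $c\in\QQ$. The product of the primes $p\equiv2\pmod3$ with $p\le N$ grows exponentially in $N$, so one of them does not divide the denominator of $c$. The form $u^2+uv+v^2$ has no nontrivial zero modulo this $p$, so its nonzero rational values have even $p$-adic valuation. Hence $v_p(t-c)$ has the same parity for all $t\in\{1,\dots,D\}$. But both valuations $0$ and $1$ occur already for $t\le2p\le D$, a contradiction.

Finally, suppose that $\deg f=2$. By \eqref{chord} there are real numbers $w_1<\dots<w_n$ such that the slopes are the sums $w_i+w_j$ with $i<j$. The two smallest and the two largest sums are
\[
w_1+w_2=1,\quad w_1+w_3=2,\quad w_{n-2}+w_n=D-1,\quad w_{n-1}+w_n=D .
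\]
So $w_3-w_2=1=w_{n-1}-w_{n-2}$, and therefore $w_2+w_{n-1}=w_3+w_{n-2}$. For $n\ge6$ this is a repeated slope, which is impossible.
\end{proof}

We can now answer Problem \ref{problem} (b) for all large $n$.

\begin{corollary}\label{lines}
There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$, let $X=\Fl(k_1,\dots,k_r;n)$, and let $\cL$ be any ample line bundle on $X$. A line bundle $\cE$ is Ulrich for $\cL$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] $X\cong\PP^{n-1}$, $\cL=\cO(1)$ and $\cE=\cO$;
\item[(b)] $X=\Fl(1,n-1;n)$, $\cL=\cL_1\otimes\cL_2$, and $\cE=\cL_1^{n-1}$ or $\cE=\cL_2^{n-1}$.
\end{itemize}
In particular, the complete flag variety has no Ulrich line bundle in any projective embedding.
\end{corollary}

\begin{proof}
Let $\cE$ be an Ulrich line bundle, and consider the perfect set of Proposition \ref{dictionary}. The ordinates in each block are consecutive integers. By Theorem \ref{main} with $\varepsilon=1/2$, some block has at least two elements. No other block does, since two vertical segments of length one would give a repeated slope.

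Translate so that the large block is $\{(0,1),\dots,(0,\beta)\}$. The slopes from another point $(x,y)$ to $(0,1)$ and $(0,2)$ differ by $1/x$. As $x$ is an integer, $x=\pm1$. So $r\le2$ and $\cL$ is the minimal polarization.

If $r=1$, then $X\cong\PP^{n-1}$, where $\cO$ is the only Ulrich line bundle for $\cO(1)$. If $r=2$, then $X=\Fl(1,n-1;n)$ and $\beta=n-2$. The slopes from $(1,y_1)$ and from $(-1,y_n)$ to the large block form two runs of $\beta$ consecutive integers. The remaining slope $(y_1-y_n)/2$ is the average of the midpoints of these runs. So the set is perfect if and only if the runs are $[1,\beta]$ and $[\beta+2,2\beta+1]$, in either order. This means that
\[
(y_1,y_n)=(\beta+1,-\beta-1)\qquad\text{or}\qquad(y_1,y_n)=(2\beta+2,0),
\]
that is, $\cE=\cL_2^{n-1}$ or $\cE=\cL_1^{n-1}$.
\end{proof}

The case of complete flags also has an elementary formulation.

\begin{corollary}
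For $n$ large enough, there are no $n$ points in $\RR^2$ with distinct abscissae whose $\binom n2$ slopes are distinct and form an arithmetic progression.
\end{corollary}

\begin{proof}
A suitable map $(x,y)\mapsto(x,ay+bx)$ would turn them into a perfect set with $n$ abscissae, contradicting Theorem \ref{main}.
\end{proof}

By Example \ref{example} such a set exists for $n=4$. We know of none with $n\ge5$, and of no irreducible homogeneous Ulrich bundle on a flag variety with $r\ge4$.

\end{document}
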